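\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphlemma}{Lemma}
\renewcommand{\thealphlemma}{\Alph{alphlemma}}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\KG{\operatorname{KG}}
\def\dist{\operatorname{dist}}
\def\osc{\operatorname{osc}}
\def\eps{\varepsilon}
\def\la{\mathsf{a}}
\def\lu{\mathsf{u}}
\def\lv{\mathsf{v}}

\title{Chromatic Number of Random Kneser Graphs at Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kupavskii, and then Alishahi and Hajiabolhassan, studied how much of Lov\'asz's theorem $\chi(\KG_{n,k})=n-2k+2$ survives in the random subgraph $\KG_{n,k}(\rho)$. Let $l\leq n-2k$ be the largest integer with $\rho\binom{k+l}{k}\leq1$. The known bounds place the chromatic number between about $n-2k-2l$ and $n-2k-l$. We prove that almost surely
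$$\chi(\KG_{n,k}(\rho))=n-2k-l+o(n)$$
for every $\rho$ and every $k\gg\ln n$. The condition on $k$ cannot be weakened. The main case is that of linear $k$ and exponentially small $\rho$.

The formula follows from a quantitative form of Lov\'asz's theorem: every $m$-coloring of $\KG_{n,k}$ has a monochromatic subgraph of minimum degree at least $e^{-o(n)}\binom{n-m-k}{k}$. This is best possible up to the error term. The proof combines Gromov's localization method with a sharp weighted inequality for pairs of disjoint sets.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Write $[n]=\{1,\ldots,n\}$, and $\overline X=[n]\setminus X$ for $X\subseteq[n]$. The Kneser graph $\KG_{n,k}$ has the $k$-subsets of $[n]$ as vertices and the disjoint pairs as edges. It is regular of degree $\binom{n-k}{k}$. The {\it star coloring} with $m$ colors gives a set $A$ the color $\min\{\min A,m\}$. Its first $m-1$ classes are independent, and its last class induces a copy of $\KG_{n-m+1,k}$. Thus it is proper for $m=n-2k+2$, and Lov\'asz~\cite{Lovasz} proved by topological means that no proper coloring uses fewer colors.

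Throughout, $f\gg g$ means $g/f\to0$, and ``a.s.'' means with probability tending to $1$ as $n\to\infty$.

\subsection{\bf Random Kneser Graphs.}
The graph $\KG_{n,k}(\rho)$ retains each edge of $\KG_{n,k}$ independently with probability $\rho$. Kupavskii~\cite{Kup1} began the study of its chromatic number. Alishahi and Hajiabolhassan~\cite{AH} improved his bounds and extended them to hypergraphs. For graphs, one of their results reads as follows.

\begin{alphtheorem}[\cite{AH}, see also \cite{Kup1}]\label{thm:old}
Let $j=j(n)\geq0$, $d=n-2k-2j+2\geq2$ and $h=\big\lceil\binom{k+j}{k}/(d-1)\big\rceil$. If $n\ln3+2h(1+\ln(d-1))-\rho h^2\to-\infty$, then a.s. $\chi(\KG_{n,k}(\rho))\geq d$.
\end{alphtheorem}

Later work concentrated on constant $\rho$. Kupavskii~\cite{Kup2} obtained better bounds by means of blow-ups. Kiselev and Kupavskii~\cite{KK} found the order of $n-\chi(\KG_{n,k}(1/2))$ for fixed $k$, and showed that only boundedly many colors are lost for $k\geq(1+\eps)\log_2\log_2n$.

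For small $\rho$ these results do not give even the leading term. Define
$$l=l(n,k,\rho)=\max\Big\{j\in\{0,\ldots,n-2k\}:\ \rho\binom{k+j}{k}\leq1\Big\}.$$
The removal of $n-2k-l$ stars leaves a graph of expected degree at most $1$, which gives the upper bound $n-2k-l+o(n)$. For $k\gg\ln n$, Theorem~\ref{thm:old} gives the lower bound $n-2k-2l-o(n)$, and it cannot give more, because its hypothesis forces $j>l$. Our first result closes this gap.

\begin{theorem}\label{thm:random}
Let $k=k(n)$ satisfy $\ln n\ll k\leq n/2$, and let $\rho=\rho(n)\in(0,1]$ be arbitrary. For every $\eps>0$, a.s.
$$n-2k-l-\eps n\ \leq\ \chi(\KG_{n,k}(\rho))\ \leq\ n-2k-l+\lceil n/\ln n\rceil.$$
\end{theorem}

For linear $k$, Stirling's formula turns this into an explicit limit.

\begin{corollary}
Fix $0<\kappa<1/2$ and $c>0$, and let $b>0$ solve $(1+b)\ln(1+b)-b\ln b=c$. If $k=\lfloor\kappa n\rfloor$, then $\chi(\KG_{n,k}(e^{-ck}))/n\to\max\{0,1-(2+b)\kappa\}$ in probability.
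\end{corollary}

For example, a.s. $\chi(\KG_{4k,k}(4^{-k}))=(1+o(1))k$, whereas Theorem~\ref{thm:old} gives no linear lower bound here.

\subsection{\bf Monochromatic Subgraphs of Large Minimum Degree.}
The proofs in~\cite{AH,Kup1,Kup2} find a large monochromatic $K_{h,h}$ in every coloring with too few colors. In the star coloring such a subgraph has $h\leq\binom{\lfloor(n-m+1)/2\rfloor}{k}$, and this is the origin of the term $2l$. The degree of the last color class is much larger, namely $\binom{n-m-k+1}{k}$. We show that no coloring does substantially better.

\begin{theorem}\label{thm:degree}
For every $\eps>0$ there is an $n_0$ with the following property. If $n\geq n_0$, $k\geq1$ and $1\leq m\leq n-2k$, then every coloring of the vertices of $\KG_{n,k}$ with $m$ colors has a monochromatic subgraph of minimum degree at least
$$e^{-\eps n}\binom{n-m-k}{k}.$$
\end{theorem}

By contrast, stars can be exponentially far from optimal when one counts vertices. In $\KG_{3k,k}$, any $k$ distinct stars miss $\binom{2k}{k}$ vertices, while there are $k$ intersecting families that miss only $3^k$; see~\cite{KK}.

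Theorem~\ref{thm:degree} has content only for linear $k$, but it implies a version for smaller $k$.

\begin{theorem}\label{thm:small}
Fix $\eps>0$. Let $k\gg\ln n$ and $1\leq m\leq\min\{n-2k,(1-\eps)n\}$. Then every $m$-coloring of $\KG_{n,k}$ has a monochromatic subgraph of minimum degree at least $e^{-o(k)}\binom{n-m-k}{k}$.
\end{theorem}

Here is the idea behind Theorem~\ref{thm:degree}. A coloring whose classes are sparse defines a weight on the triples $(A,B,X)$ with $A\subseteq X$ and $B\subseteq\overline X$, under which the monochromatic triples are light (Lemma~\ref{lem:light}). A one-coordinate inequality (Lemma~\ref{lem:one}) shows that this weight dominates the image of a product measure under a random erasure process. We arrange for the process to preserve concentration of measure (Lemmas~\ref{lem:smooth} and~\ref{lem:process}). A Borsuk--Ulam argument (Lemma~\ref{lem:local}) then shows that it often ends near a monochromatic triple.

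\medskip
\noindent{\bf Plan.} Section~\ref{sec:tools} develops the lemmas, and Section~\ref{sec:proofs} proves the three theorems. Section~\ref{sec:range} shows that the condition $k\gg\ln n$ is necessary.

\section{Tools}\label{sec:tools}

We write $H$ for entropy and $D(\cdot\|\cdot)$ for relative entropy. We use the chain rule and the standard bound
\begin{equation}\label{eq:change}
P(\mathcal E)\ln\frac1{Q(\mathcal E)}\leq D(P\|Q)+\ln2,
\end{equation}
valid for every event $\mathcal E$. Hamming distance is denoted by $\dist$.

Fix $\delta\in(0,1)$ and an interval $I=[t_0,1-t_0]$ with $0<t_0\leq1/4$. In Subsections~\ref{sub:local}--\ref{sub:light}, the constants $C$ and all $o(\cdot)$ terms depend only on $\delta$ and $t_0$.

\subsection{\bf Localization}\label{sub:local}
A probability measure $\nu$ on a Euclidean space is {\it log-concave} if it has a log-concave density on some affine subspace, possibly a point. The dimension of that subspace is denoted by $\dim\nu$. We call $\nu$ {\it $\beta$-log-concave} if the density remains log-concave after multiplication by $e^{\beta|w|^2/2}$.

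\begin{alphlemma}\label{lem:known}
{\rm(i)} {\rm(\cite{Borell})} A weak limit of log-concave probability measures is log-concave.

{\rm(ii)} {\rm(\cite{BL,BobL})} Let $\nu$ be $\beta$-log-concave with $\beta>0$. Then $\operatorname{Var}_\nu F\leq\beta^{-1}\int|\nabla F|^2d\nu$ for smooth $F$, and $\nu(|F-\int F\,d\nu|>s)\leq2e^{-\beta s^2/2}$ for $1$-Lipschitz $F$.
\end{alphlemma}

Let $\Omega=[-1,1]^n$, and let $\mu$ be the probability measure on $\Omega$ with density proportional to $e^{-\delta|w|^2/2}$. Let $\mathcal P$ be the space of probability measures on $\Omega$ with the weak topology. A map on $\mathcal P\times I$ is called odd or even according to its behavior when the measure is reflected in the origin.

The next lemma is a variant of Gromov's pancake decomposition~\cite{Gromov} (see also~\cite{Klartag,Memarian}), with one extra parameter. A version for odd maps appears in~\cite{AK2}.

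\begin{lemma}\label{lem:local}
Let $2\leq d<n$. Let $f:\mathcal P\times I\to\R^{d-1}$, $g:\mathcal P\times I\to\R$ and $\Psi:\Omega\times I\to\R$ be continuous, with $f$ odd and $g$ even. Then there are $t\in I$ and a $\delta$-log-concave $\nu\in\mathcal P$ such that
$$\dim\nu\leq d,\qquad f(\nu,t)=0,\qquad\int\Psi(\cdot,t)\,d\nu\leq\int\Psi(\cdot,t)\,d\mu,$$
and one of the following holds:
$$\text{\rm(I)}\ g(\nu,t)=0;\qquad\text{\rm(II)}\ t=t_0,\ g(\nu,t)>0;\qquad\text{\rm(III)}\ t=1-t_0,\ g(\nu,t)<0.$$
\end{lemma}

\begin{proof}
Choose linear isometric embeddings $\iota_0:\R^d\to\R^n$ and $\iota_h:\R^{d+1}\to\R^n$ for $h\geq1$, so that the images $V_h$ of the latter visit every nonempty open subset of the Grassmannian infinitely often.

Consider the complete binary tree of depth $N$. A {\it configuration} consists of $v_0\in S^{d-1}$ and a vector $v_b\in S^d$ for each nonroot node $b$, where siblings get opposite vectors. The configurations form a manifold $\mathcal M\cong S^{d-1}\times(S^d)^{2^N-1}$. Given a configuration, assign to the root the convex body $\{w\in\Omega:\langle\iota_0v_0,w\rangle\geq0\}$. Assign to a node $b$ of depth $h$ that half, in $\mu$-measure, of its parent's body on which $\langle\iota_hv_b,\cdot\rangle$ is largest. For a leaf $b$, let $\nu_b$ be $\mu$ conditioned on the body of $b$. It depends continuously on the configuration.

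For $t\in\R$ let $\hat t$ be the nearest point of $I$. Let $F_b\in\R^d$ be the sum of $(f,g)(\nu_c,\hat t)$ over the leaves $c$ in the subtree of $b$. Define $\Phi$ on $\mathcal M\times\R$ to have the components
$$\sum_{c}f(\nu_c,\hat t),\qquad F_b-F_{b'}\ \ (b,b'\text{ siblings}),\qquad t-\hat t+\sum_cg(\nu_c,\hat t),$$
where the sums run over all leaves. Using superscripts for coordinates, define $\Phi_0$ to have the components
$$(v_0^1,\ldots,v_0^{d-1}),\qquad(v_b^1,\ldots,v_b^{d-1},v_0^dv_b^d),\qquad t.$$

Let $\Gamma$ be the product of the automorphism group of the tree and $\mathbb Z_2$, where $\mathbb Z_2$ negates all the vectors. It has order $2^{2^N}$. It acts freely on $\mathcal M$, because an element either negates $v_0$ or is a tree automorphism, and a nontrivial automorphism exchanges some two siblings. Negating all the vectors reflects all the bodies. Hence $\Phi$ and $\Phi_0$ are equivariant for the same linear action on the target. They are therefore sections of a vector bundle over $(\mathcal M\times\R)/\Gamma$ whose rank equals the dimension of the base.

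The zeros of $\Phi_0$ are given by $v_0=\pm e_d$, $v_b=\pm e_{d+1}$ and $t=0$. They are transversal and form one orbit. The linear homotopy from $\Phi_0$ to $\Phi$ has a compact zero set, since its last component differs from $t$ by a bounded amount. The number of zeros modulo $2$ is invariant under such homotopies, so $\Phi$ has a zero.

At a zero, $(f,g)$ has the same value at all leaves, $f=0$, and $2^Ng=\hat t-t$. So every $(\nu_c,\hat t)$ satisfies one of (I)--(III), and so does its reflection. The leaf bodies and their reflections tile $\Omega$. On one of them, say $C_N$, the $\mu$-average of $\Psi(\cdot,\hat t)$ is at most its average on $\Omega$. Let $N\to\infty$ along a subsequence for which $C_N$, the conditioned measure and $\hat t$ converge, to $C_\infty$, $\nu$ and $t$. By Lemma~\ref{lem:known}(i), applied after multiplying by $e^{\delta|w|^2/2}$ and normalizing, $\nu$ is $\delta$-log-concave. It remains to show that $\dim C_\infty\leq d$.

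Otherwise $C_\infty$ contains a $(d+1)$-dimensional ball of some radius $s>0$. Then there are infinitely many $h$ such that, for all large $N$, the body $C_N$ has width at least $s$ in every direction of $V_h$. A slab of relative width $\gamma$ contains at most a fraction $n\gamma$ of the volume of a convex body, while each halving removes at least a fraction $e^{-\delta n/2}/2$ of the volume. So at each such depth $h$ the body moves by at least $se^{-\delta n/2}/(2n)$ in the Hausdorff metric. The nested chains leading to the bodies $C_N$ thus contain arbitrarily large uniformly separated families of convex subsets of $\Omega$. This contradicts Blaschke's selection theorem.
\end{proof}

For $\nu\in\mathcal P$ with barycenter $z$ and $0<\theta<1$, let $\nu^\theta$ be the image of $\nu$ under $w\mapsto(1-\theta)z+\theta w$. If $\nu$ is $\delta$-log-concave, so is $\nu^\theta$. Contracting the pieces of a decomposition is the device used by Akopyan and Karasev~\cite{AK1,AK2} for waists in normed spaces. We need it in entropy form.

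\begin{lemma}\label{lem:contract}
If $\nu\in\mathcal P$ is log-concave, then $D(\nu^\theta\|\nu)\leq\dim\nu\cdot\ln(1/\theta)$.
\end{lemma}

\begin{proof}
Let $e^{-\varphi}$ be the density and $w\sim\nu$. The left side minus the right side equals
$$\E\big[\varphi((1-\theta)z+\theta w)-\varphi(w)\big]\leq(1-\theta)\big(\varphi(z)-\E\varphi(w)\big)\leq0,$$
by convexity and Jensen's inequality.
\end{proof}

\subsection{\bf An Inequality in One Coordinate}
For $t\in I$ and $|\tau|<1$, put
$$\theta=(1-t)^2,\qquad x=\frac t\theta,\qquad y=\frac{1-\theta}{2\theta},\qquad\phi(\tau)=\frac{\tau^2}{2(1-\tau^2)},\qquad\lambda=\frac{\phi(t)}y.$$
A direct computation gives $y=x/(1+t)+\phi(t)$, so $0<\lambda<1$.

We use the five {\it letters} $\Lambda=\{0,1,\la,\lu,\lv\}$. A {\it state} is one of the following seven ordered pairs of letters, and has the indicated weight $\omega$.
$$\begin{array}{c|ccc|cccc}
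&\multicolumn{3}{c|}{\text{raw}}&\multicolumn{4}{c}{\text{final}}\\
\text{state}&10&01&00&\la\lv&\lv\la&\lu\lv&\lv\lu\\\hline
\omega&y&y&1&x&x&1/2&1/2
\end{array}$$
A {\it word} is a sequence $\zeta$ of $n$ states. Its first and second letters form sequences $\zeta',\zeta''\in\Lambda^n$. We identify an element of $\{\la,\lu,\lv\}^n$ with the pair $(A,X)$, where $A$ is the set of positions of $\la$ and $X$ is the set of positions of $\la$ or $\lu$. A word with only final states is then a triple $(A,B,X)$ with $A\subseteq X$ and $B\subseteq\overline X$, where $\zeta'=(A,X)$ and $\zeta''=(B,\overline X)$.

Call $\alpha:\Lambda\to(0,\infty)$ {\it superharmonic} if
$$\alpha_0\geq\tfrac12(\alpha_\lu+\alpha_\lv)\qquad\text{and}\qquad\alpha_1\geq(1-\lambda)\alpha_\la+\lambda\alpha_0,$$
and {\it harmonic} if both are equalities. The next lemma is the source of the sharp exponent.

\begin{lemma}\label{lem:one}
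For all $\alpha,\beta:\Lambda\to(0,\infty)$ there is a stochastic matrix $\Pi=\Pi_{\alpha,\beta}$ from raw states to final states with the following properties.
\begin{itemize}
\item[(a)] The state $\la\lv$ is reached only from $10$, and $\lv\la$ only from $01$. The entries not forced to vanish by this rule are positive smooth functions of $(t,\alpha,\beta)$, invariant under scaling $\alpha$ or $\beta$. Exchanging $\alpha$ and $\beta$ has the same effect as reversing the two letters of every state.
\item[(b)] Put $\hat\omega(s)=\omega(s)/(\alpha_{s'}\beta_{s''})$ for a state $s=s's''$. If $\alpha$ and $\beta$ are superharmonic, then every final state $u$ satisfies
$$\sum_{s\text{ raw}}\hat\omega(s)\Pi(s,u)\leq(1+2\delta)\,\hat\omega(u).$$
\end{itemize}
\end{lemma}

\begin{proof}
Scale so that $(\alpha_\lu,\alpha_\lv)=(1-\sigma,1+\sigma)$ and $(\beta_\lu,\beta_\lv)=(1-\tau,1+\tau)$. To {\it erase} means to move to $\lu\lv$ or $\lv\lu$ with probabilities proportional to $\hat\omega$. Define $\Pi$ as follows.
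\begin{itemize}
\item From $00$, erase.
\item From $10$, move to $\la\lv$ or erase, with probabilities proportional to $\hat\omega(\la\lv)$ and $\phi(\tau)+\delta$.
\item From $01$, move to $\lv\la$ or erase, with probabilities proportional to $\hat\omega(\lv\la)$ and $\phi(\sigma)+\delta$.
\end{itemize}
Then (a) is clear. For (b), the Cauchy--Schwarz inequality gives
$$\Big(\frac{x}{\alpha_\la(1+\tau)}+\phi(\tau)\Big)\big((1-\lambda)\alpha_\la+\lambda\big)\geq\frac{J(\tau)^2}{y},$$
where
$$J(\tau)=\frac{x}{\sqrt{(1+t)(1+\tau)}}+\frac{t|\tau|}{2\sqrt{(1-t^2)(1-\tau^2)}}.$$
The function $J$ is convex on $(-1,1)$, and
$$J(t)=y,\qquad J'(t)=-\frac{x}{2(1+t)^2}+\frac{t}{2(1-t^2)^2}=0.$$
Hence $J\geq y$. Superharmonicity gives $\alpha_0,\beta_0\geq1$ and $\alpha_1\geq(1-\lambda)\alpha_\la+\lambda$, and therefore
$$\hat\omega(10)\leq\hat\omega(\la\lv)+\phi(\tau).$$
So the state $10$ sends mass at most $\hat\omega(\la\lv)$ to $\la\lv$, and has mass at most $\phi(\tau)+\delta$ erased. The symmetric statement holds for $01$. The total erased mass is thus at most $1+\phi(\sigma)+\phi(\tau)+2\delta$. On the other hand,
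$$\hat\omega(\lu\lv)+\hat\omega(\lv\lu)=\frac{1-\sigma\tau}{(1-\sigma^2)(1-\tau^2)}\geq\frac{1-(\sigma^2+\tau^2)/2}{(1-\sigma^2)(1-\tau^2)}=1+\phi(\sigma)+\phi(\tau).$$
This proves (b).
\end{proof}

\subsection{\bf The Erasure Process}
Call $q:\{\la,\lu,\lv\}^n\to[1,\infty)$ {\it admissible} if, for every $A$, the average of $q(A,X)$ over all $X\supseteq A$ is at most $2$. We first replace $q$ by a function whose discrete derivatives vary slowly. The construction is in the spirit of the regularization of Lasry and Lions~\cite{LL}. For $\xi\in\Lambda^n$, let $\xi^{i\to s}$ be $\xi$ with its $i$th letter changed to $s$.

\begin{lemma}\label{lem:smooth}
For every admissible $q$ there is $p:\Lambda^n\to(0,\infty)$, depending continuously on $t\in I$, such that:
\begin{itemize}
\item[(a)] $p$ is superharmonic in each coordinate;
\item[(b)] $p\leq2e^{12\delta n}$ on $\{0,1\}^n$, and $p(\xi)\geq e^{-10\delta n}\delta^{\dist(\xi,c)}q(c)$ for all $\xi,c\in\{\la,\lu,\lv\}^n$;
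\item[(c)] the ratios $R_{i,s}(\xi)=p(\xi^{i\to s})/p(\xi)$ lie in $[\delta,1/\delta]$, and for all $\xi,\eta\in\Lambda^n$,
$$\sum_{i,s}\big(R_{i,s}(\xi)-R_{i,s}(\eta)\big)^2\leq C\dist(\xi,\eta).$$
\end{itemize}
\end{lemma}

\begin{proof}
For $b\in\{\la,\lu,\lv\}$, let $h_b:\Lambda\to[\delta,1]$ be the harmonic function equal to $1$ at $b$ and to $\delta$ at the other two of these three letters. For $\xi\in\Lambda^n$ let $e_\xi=\sum_ie_{i,\xi_i}\in\R^{[n]\times\Lambda}$. Let $\gamma$ be a centered Gaussian vector in this space with independent coordinates of standard deviation $\sigma=\delta^2$. Define
$$U(v)=\ln\sum_{c\in\{\la,\lu,\lv\}^n}q(c)\prod_{i,s}h_{c_i}(s)^{v_{i,s}},\qquad Z(v)=\E e^{-U(v+\gamma)},\qquad p(\xi)=\frac1{Z(e_\xi)}.$$
The function $U$ is convex, and its partial derivatives lie in $[\ln\delta,0]$.

(a) For fixed $\gamma$, the function $\xi\mapsto e^{U(e_\xi+\gamma)}$ is harmonic in each coordinate. Now $p$ is the harmonic mean of these functions, and the harmonic mean is concave.

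(b) We have $|U(v+\gamma)-U(v)|\leq\ln(1/\delta)\|\gamma\|_1$ and $\sigma\ln(1/\delta)\leq\delta$. A standard normal variable $g$ satisfies $\E e^{\delta|g|}\leq e^{2\delta}$. Hence $p(\xi)$ is within a factor $e^{10\delta n}$ of
$$e^{U(e_\xi)}=\sum_cq(c)\prod_ih_{c_i}(\xi_i).$$
Keeping one term gives the lower bound. For $s\in\{0,1\}$ we have $h_\lu(s)=h_\lv(s)$ and $h_\la(s)+h_\lu(s)+h_\lv(s)=1+2\delta$. So for $\xi\in\{0,1\}^n$ the sum is $(1+2\delta)^n$ times an average of $q(A,X)$ in which $X$ is uniform given $A$. This gives the upper bound.

(c) Fix distinct letters $s,s'$. Put $b_i=e_{i,s}-e_{i,s'}$ and $Q_i(v)=Z(v+b_i)/Z(v)$. Then $Q_i\in[\delta,1/\delta]$, and $R_{i,s}(\xi)=1/Q_i(e_\xi)$ when $\xi_i=s'$. The positions with $\xi_i\neq\eta_i$ contribute at most $C\dist(\xi,\eta)$ to the sum in (c), and $|e_\xi-e_\eta|^2=2\dist(\xi,\eta)$. So it suffices to show that $v\mapsto(Q_i(v))_{i\in[n]}$ is $C$-Lipschitz for the Euclidean norms.

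Let $\pi_v$ be the probability measure with density proportional to $\exp(-U(w)-|w-v|^2/(2\sigma^2))$. It is $\sigma^{-2}$-log-concave, and
$$Q_i(v)=\int F_i\,d\pi_v,\qquad\text{where }F_i(w)=\exp\big((\langle b_i,w-v\rangle-1)/\sigma^2\big).$$
Likewise $\int F_i^2d\pi_v=e^{2/\sigma^2}Z(v+2b_i)/Z(v)\leq C$. For a unit vector $a\in\R^n$ put $F=\sum_ia_iF_i$. The $b_i$ are orthogonal, so $\int|\nabla F|^2d\pi_v\leq C$. The derivative of $\sum_ia_iQ_i(v)$ along a unit vector $u$ is
$$-\int\langle u,\nabla F\rangle\,d\pi_v+\sigma^{-2}\operatorname{Cov}_{\pi_v}\big(F,\langle u,w\rangle\big).$$
By the variance bound in Lemma~\ref{lem:known}(ii), this is at most $C$ in absolute value.
\end{proof}

Given $q$, and hence $p$, define the {\it weight} of a word by
$$W(\zeta)=\frac{\prod_i\omega(\zeta_i)}{p(\zeta')\,p(\zeta'')}.$$

We define two processes that turn a raw word into a final word. Give the positions independent uniform times in $[0,1)$, and divide $[0,1)$ into $M$ equal intervals, called {\it rounds}. At its time, position $i$ moves to a final state according to $\Pi_{\alpha,\beta}$, where
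$$\alpha_s=p\big((\zeta')^{i\to s}\big),\qquad\beta_s=p\big((\zeta'')^{i\to s}\big).$$
In the {\it exact process}, $\zeta$ is the current word. In the {\it delayed process}, $\zeta$ is the word at the beginning of the current round. Both processes commute with reversing the two letters of every state.

For $w\in\Omega$, let $G(w)$ be the random raw word whose states are independent, the $i$th being
$$10\text{ with probability }\min\{1,(w_i-\theta)_+/\delta\},\qquad01\text{ with probability }\min\{1,(-w_i-\theta)_+/\delta\},$$
and $00$ otherwise.

\begin{lemma}\label{lem:process}
There are $M$ and $r=r(n)=o(n)$, depending only on $\delta$ and $t_0$, such that the following hold for all admissible $q$ and all $t\in I$.
\begin{itemize}
\item[(a)] For every final word $Y$,
$$\sum_{G\text{ raw}}W(G)\Pr(\text{the exact process takes $G$ to $Y$})\leq e^{2\delta n}W(Y).$$
\item[(b)] From any raw word, the output of the delayed process has relative entropy at most $\delta n$ with respect to the output of the exact process.
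\item[(c)] Let $w$ have a $\delta$-log-concave law on $\Omega$, and let $Y$ be the output of the delayed process started from $G(w)$. Then $\Pr(|F(Y)-\E F(Y)|>r)\leq n^{-3}$ for every $F$ that is $1$-Lipschitz for $\dist$. In particular, if $\Pr(Y\in\mathcal E)>n^{-3}$, then $\Pr(\dist(Y,\mathcal E)>2r)\leq n^{-3}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix the times. The functions $\alpha,\beta$ used at position $i$ are superharmonic and do not depend on the state at $i$. By Lemma~\ref{lem:one}(b), each step takes a measure bounded by $W$ to a measure bounded by $(1+2\delta)W$.

(b) By scale invariance we may take $\alpha_s=R_{i,s}(\zeta')$ and $\beta_s=R_{i,s}(\zeta'')$. These range over a compact set, on which the nonzero entries of $\Pi$ are Lipschitz and bounded away from zero. Hence the relative entropy between corresponding rows of two such matrices is at most $C$ times the squared distance between their parameters.

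Condition on the unlabeled set of times. The $j$th step acts at a uniformly random one of the $n-j+1$ raw positions. Let $b_j$ be the number of earlier steps in the same round. By Lemma~\ref{lem:smooth}(c), the $j$th step contributes at most $C\min\{1,b_j/(n-j+1)\}$ to the relative entropy of the two trajectories. We have $\E\sum_jb_j=\binom n2/M$. Treating the steps with $n-j+1\leq n/\sqrt M$ separately, we find that the total is at most $Cn/\sqrt M$. Choose $M$ so that this is at most $\delta n$.

(c) For a random word $\zeta$, let $\osc(\zeta)$ be the supremum of the $L^{\ln n}$-norm of $F(\zeta)-\E F(\zeta)$ over all $1$-Lipschitz $F$. If the states of $\zeta$ are independent, then $\osc(\zeta)\leq C\sqrt{n\ln n}$ by the bounded differences inequality. The function $w\mapsto\E[F(G(w))\mid w]$ is $C\sqrt n$-Lipschitz. So Lemma~\ref{lem:known}(ii) and the triangle inequality give $\osc(G(w))\leq C\sqrt{n\ln n}$.

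Let $\zeta$ and $\zeta^+$ be the words at the beginning and the end of a round. Given $\zeta$, the states of $\zeta^+$ are independent. Put $\bar F(\zeta)=\E[F(\zeta^+)\mid\zeta]$. Couple the positions one by one, and use Lemma~\ref{lem:smooth}(c) and the Cauchy--Schwarz inequality. For every $L>0$ we get
$$|\bar F(\zeta)-\bar F(\eta)|\leq C\sqrt{n\dist(\zeta,\eta)}\leq L\dist(\zeta,\eta)+C^2n/L.$$
Thus $\bar F$ exceeds the $L$-Lipschitz function $\min_\eta(\bar F(\eta)+L\dist(\cdot,\eta))$ by an amount between $0$ and $C^2n/L$. Consequently,
$$\osc(\zeta^+)\leq C\sqrt{n\ln n}+L\osc(\zeta)+C^2n/L.$$
Optimizing $L$ shows that $\osc(\zeta)=o(n)$ implies $\osc(\zeta^+)=o(n)$, uniformly. There are only $M$ rounds, so $\osc(Y)\leq e^{-3}r$ for a suitable $r=o(n)$, and Markov's inequality gives the first claim. For the second, take $F=\dist(\cdot,\mathcal E)$ and note that the first claim forces $\E F(Y)\leq r$.
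\end{proof}

\subsection{\bf The Weight of Monochromatic Pairs}\label{sub:light}
Fix an $m$-coloring of $\KG_{n,k}$ with $m\leq n-2k$. Let $\Delta$ be the largest minimum degree of a monochromatic subgraph. By Lov\'asz's theorem, $\Delta\geq1$. Repeatedly removing a vertex with the fewest remaining neighbors of its own color gives a total order $\prec$ in which each vertex has at most $\Delta$ later neighbors of its own color. Write $A\to B$ if $A$ and $B$ are disjoint $k$-sets of the same color and $A\prec B$. Define
\begin{equation}\label{eq:q}
q(A,X)=1+\frac{2^k}{\Delta}\,\big|\{B\subseteq\overline X:\ A\to B\}\big|,
\end{equation}
so that $q=1$ when $|A|\neq k$. A $k$-set disjoint from $A$ misses a random $X\supseteq A$ with probability $2^{-k}$. Hence $q$ is admissible.

Call a final word $(A,B,X)$ {\it forward} if $A\to B$, and {\it backward} if $B\to A$. With $r$ as in Lemma~\ref{lem:process}, let $\mathcal W$ be the set of final words that are within distance $8r$ of a forward word and also within distance $8r$ of a backward word. The following estimate is a relative of Bollob\'as's inequality for set pairs~\cite{Bollobas}.

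\begin{lemma}\label{lem:light}
For the function $q$ in \eqref{eq:q} and every $t\in I$,
$$\sum_{Y\in\mathcal W}W(Y)\leq e^{20\delta n+o(n)}\Delta^2x^{2k}.$$
\end{lemma}

\begin{proof}
For a $k$-set $A\subseteq X$, let $N(A,X)$ be the number of $k$-sets $A'\subseteq X$ that have the color of $A$ and satisfy $A'\succeq A$. Each color contributes a harmonic sum with at most $2^n$ terms, so
\begin{equation}\label{eq:harmonic}
\sum_{A\subseteq X,\ |A|=k}\frac1{N(A,X)}\leq m(n+1).
\end{equation}
For each $Y=(A,B,X)\in\mathcal W$ choose a forward word $(A_1,B_1,X_1)$ and a backward word $(A_2,B_2,X_2)$ within distance $8r$. By \eqref{eq:q},
$$q(A_1,X_1)\geq\frac{2^k}\Delta N(B_1,\overline{X_1}),\qquad q(B_2,\overline{X_2})\geq\frac{2^k}\Delta N(A_2,X_2).$$
Since $|A|+|B|=2k+o(n)$, Lemma~\ref{lem:smooth}(b) gives
$$W(Y)=\frac{2^{-n}(2x)^{|A|+|B|}}{p(A,X)\,p(B,\overline X)}\leq\frac{e^{20\delta n+o(n)}\,2^{-n}\Delta^2x^{2k}}{N(B_1,\overline{X_1})\,N(A_2,X_2)}.$$
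The quadruple $(B_1,X_1,A_2,X_2)$ determines each of $A,B,X$ up to $8r$ elements, so it is chosen for at most $e^{o(n)}$ words $Y$. Since $|X_1\triangle X_2|\leq16r$, at most $2^ne^{o(n)}$ pairs $(X_1,X_2)$ occur. For each pair, sum over $B_1$ and $A_2$ using \eqref{eq:harmonic}.
\end{proof}

\subsection{\bf Partial Shadows}
The last lemma, of Kruskal--Katona type, is needed only for Theorem~\ref{thm:small}.

\begin{lemma}\label{lem:shadow}
Let $\ln n\ll k\ll n$, $K=\Theta(n)$ and $s>0$. Let $\mathcal F$ be a family of at least $s^K/K!$ subsets of $[n]$ of size $K$. Let $\mathcal N$ be a family of $k$-sets such that each $T\in\mathcal F$ contains at least $\frac1{2n}\binom Kk$ members of $\mathcal N$. Then $|\mathcal N|\geq e^{-o(k)}s^k/k!$.
\end{lemma}

\begin{proof}
Choose $T\in\mathcal F$ uniformly. Given $T$, let $(v_1,\ldots,v_k)$ be a uniformly random ordering of a uniformly random member of $\mathcal N$ inside $T$, and let $u\in T$ be uniform and independent of it. Then
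$$H(v_1,\ldots,v_k\mid T)\geq\ln\Big(\frac{k!}{2n}\binom Kk\Big)=k\ln K-o(k).$$
Let $P_i$ and $Q_i$ be the conditional laws of $v_i$ and $u$ given $V_i=(v_1,\ldots,v_{i-1})$. By convexity of relative entropy,
\begin{equation}\label{eq:close}
\sum_i\E D(P_i\|Q_i)\leq\sum_i\big(\ln K-H(v_i\mid T,V_i)\big)=o(k).
\end{equation}
The mutual information of $T$ and $V_i$ is at most $k\ln(n/K)+o(k)=O(k)$. Subadditivity of entropy, applied to a random ordering of $T$, gives
$$K\,\E H(Q_i)\geq H(T\mid V_i)+\ln K!\geq K\ln s-O(k).$$
So $\E H(Q_i)\geq\ln s-o(1)$.

The function $\ell=-\ln(KQ_i)$ is nonnegative, and $\E_{Q_i}\ell^2\leq n/K=O(1)$ because $z\ln^2z\leq1$ on $(0,1]$. For $b>0$, the variational formula for relative entropy gives
$$D(P_i\|Q_i)\geq-b\,\E_{P_i}\ell-\ln\E_{Q_i}e^{-b\ell}\geq b\,(\E_{Q_i}\ell-\E_{P_i}\ell)-O(b^2).$$
Hence
$$H(P_i)-H(Q_i)=\E_{P_i}\ell-\E_{Q_i}\ell-D(P_i\|Q_i)\geq-(1+1/b)D(P_i\|Q_i)-O(b).$$
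With \eqref{eq:close} this yields $\ln(k!\,|\mathcal N|)\geq\sum_i\E H(P_i)\geq k\ln s-O(bk)-o(k)$ for every fixed $b>0$, as required.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\noindent{\bf Proof of Theorem~\ref{thm:degree}.}
Suppose that the theorem fails for some $\eps\in(0,1)$ and arbitrarily large $n$. Put $j=n-m-2k$. In the notation of Subsection~\ref{sub:light}, we then have colorings with
$$1\leq\Delta<e^{-\eps n}\binom{k+j}{k}.$$
In particular $k,j\geq cn$ for some $c=c(\eps)>0$. Choose $t_0\leq1/4$ with $t_0^{-2c}\geq3e^{2\eps}$, and put $\delta=\eps/(50+t_0^{-2})$. We have $\theta^{n-m}x^{2k}=t^{2k}(1-t)^{2j}$ and $\binom{k+j}{k}t^k(1-t)^j\leq1$. Therefore
\begin{align}
\Delta^{-2}&\geq e^{2\eps n}\theta^{n-m}x^{2k}\qquad\text{for all }t\in I,\label{eq:inner}\\
3^{-n}&\geq e^{2\eps n}\theta^{n-m}x^{2k}\qquad\text{for }t\in\{t_0,1-t_0\}.\label{eq:ends}
\end{align}

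Run the processes with the function $q$ in \eqref{eq:q}. For a final word $Y=(A,B,X)$ put
$$\psi_t(Y)=\Delta^{-2}\,\mathbf 1_{\mathcal W}(Y)+3^{-n}x^{2k-|A|-|B|}.$$
Let $\Psi(w,t)$ be the expected value of $\psi_t$ at the output of the exact process started from $G(w)$. This function is continuous. We show that its integral is small for $\mu$, but large for the measure given by Lemma~\ref{lem:local}.

\medskip
\noindent{\bf The Upper Estimate.}
By Lemma~\ref{lem:smooth}(b), $p\geq e^{-10\delta n}$ on $\{\la,\lu,\lv\}^n$. Also $\sum_Y2^{|A|+|B|-n}=3^n$. Together with Lemma~\ref{lem:light}, these facts give
$$\sum_YW(Y)\psi_t(Y)\leq e^{20\delta n+o(n)}x^{2k}.$$
Let $w\sim\mu$. The states of $G(w)$ are then independent. Each of $10$ and $01$ has probability at most $e^\delta(1-\theta)/2=e^\delta\theta y$, and $00$ has probability at most $e^\delta(\theta+\delta)\leq e^\delta\theta(1+\delta t_0^{-2})$. By Lemma~\ref{lem:smooth}(b), a raw word $G$ therefore has probability at most $4e^{(25+t_0^{-2})\delta n}\theta^nW(G)$. Lemma~\ref{lem:process}(a) and the choice of $\delta$ now give, for large $n$ and all $t\in I$,
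\begin{equation}\label{eq:upper}
\int\Psi(\cdot,t)\,d\mu\leq e^{\eps n}\theta^nx^{2k}.
\end{equation}

\medskip
\noindent{\bf The Maps $f$ and $g$.}
For $\nu\in\mathcal P$ and $t\in I$, let $Y=(A,B,X)$ be the output of the delayed process started from $G(w)$, where $w\sim\nu^\theta$. Let $Y_1,Y_2$ be independent copies of $Y$. For a set $A$ with $|A|\geq k$, let $A^*$ consist of its $k$ smallest elements. If $|A|<k$, every event involving $A^*$ is taken to fail. Let $f(\nu,t)\in\R^{m+2}$ have the components
\begin{gather*}
\Pr(A^*\text{ has color }i)-\Pr(B^*\text{ has color }i)\qquad(i\in[m]),\\
\Pr(A_1^*\to B_2^*)-\Pr(B_2^*\to A_1^*),\qquad\E|A|-\E|B|,
\end{gather*}
and let $g(\nu,t)=\E|A|+\E|B|-2(k+r)$. These maps are continuous. Reflecting $\nu$ replaces $(A,B,X)$ by $(B,A,\overline X)$ in law, so $f$ is odd and $g$ is even.

Fix $\nu$ and $t$ as given by Lemma~\ref{lem:local} with $d=m+3$. We claim that, with probability $1-o(1)$,
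\begin{equation}\label{eq:claim}
\psi_t(Y)\geq e^{2\eps n-o(n)}\theta^{n-m}x^{2k}.
\end{equation}

\medskip
\noindent{\bf Cases (II) and (III).}
In case (II), $x\leq1$, and $|A|+|B|\geq2k$ with probability $1-o(1)$ by Lemma~\ref{lem:process}(c). In case (III), $x\geq1$, and $|A|+|B|\leq2k+3r$ with probability $1-o(1)$. Either way $\psi_t(Y)\geq3^{-n}e^{-o(n)}$, and \eqref{eq:claim} follows from \eqref{eq:ends}.

\medskip
\noindent{\bf Case (I).}
By \eqref{eq:inner}, it suffices to show that $Y\in\mathcal W$ with probability $1-o(1)$. Here $\E|A|=\E|B|=k+r$. Call a possible value of $Y$ {\it regular} if both $|A|$ and $|B|$ lie in $[k,k+2r]$. By Lemma~\ref{lem:process}(c), $Y$ is regular with probability at least $1-2n^{-3}$.

Let $z$ be the barycenter of $\nu$. If $i\in A$, then the $i$th state of $G(w)$ was $10$, so $w_i>\theta$. As $w\in(1-\theta)z+\theta\Omega$, this forces $z_i>0$. Similarly, $i\in B$ forces $z_i<0$. Hence $A_1$ and $B_2$ are always disjoint.

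Since $f=0$, the colors of $A_1^*$ and $B_2^*$ have the same distribution, so they agree with probability at least $(1-n^{-3})^2/m$. Moreover, the two relations $A_1^*\to B_2^*$ and $B_2^*\to A_1^*$ are equally likely. So there is a color $i$ such that, with probability at least $1/(3n^2)$, both $Y_1$ and $Y_2$ are regular and $A_1^*\to B_2^*$ holds in color $i$. For a $k$-set $A_0$ define
\begin{align*}
\mathcal E_1&=\{Y\text{ regular}:\ A^*\text{ has color $i$ and }A^*\preceq A_0\},\\
\mathcal E_2&=\{Y\text{ regular}:\ B^*\text{ has color $i$ and }B^*\succ A_0\}.
\end{align*}
Take the $\prec$-least $A_0$ for which $\mathcal E_1$ has probability at least $1/(6n^2)$. By minimality, $\mathcal E_2$ also has probability at least $1/(6n^2)$.

By Lemma~\ref{lem:process}(c), with probability $1-o(1)$ the word $Y=(A,B,X)$ is within distance $2r$ of some $(A_1,B_1,X_1)\in\mathcal E_1$ and of some $(A_2,B_2,X_2)\in\mathcal E_2$. Then $A_1^*\to B_2^*$, so
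$$\big(A_1^*,\ B_2^*,\ (X\cup A_1^*)\setminus B_2^*\big)$$
is a forward word. It differs from $Y$ only on $(A\triangle A_1^*)\cup(B\triangle B_2^*)$, which has at most $8r$ elements. The same argument for the relation $B_2^*\to A_1^*$ gives a backward word within distance $8r$. Thus $Y\in\mathcal W$, and \eqref{eq:claim} is proved.

\medskip
\noindent{\bf The Lower Estimate.}
Let $\widetilde Y$ be the output of the exact process started from $G(w)$, where now $w\sim\nu$. By the chain rule and Lemmas~\ref{lem:contract} and~\ref{lem:process}(b), the relative entropy of $Y$ with respect to $\widetilde Y$ is at most
$$(m+3)\ln(1/\theta)+\delta n=O(n).$$
By \eqref{eq:change}, the word $\widetilde Y$ satisfies \eqref{eq:claim} with probability at least $\theta^me^{-\delta n-o(n)}$. Hence
$$\int\Psi(\cdot,t)\,d\nu=\E\psi_t(\widetilde Y)\geq e^{(2\eps-\delta)n-o(n)}\theta^nx^{2k}.$$
Since $\int\Psi(\cdot,t)\,d\nu\leq\int\Psi(\cdot,t)\,d\mu$ and $\delta<\eps$, this contradicts \eqref{eq:upper} for large $n$.\hfill$\square$

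\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:small}.}
Passing to subsequences and using Theorem~\ref{thm:degree}, we may assume that $k=o(n)$. Put $s=n-m\geq\eps n$, fix $0<\eta<\eps/4$, and let $K=\lceil\eta n\rceil$. As in~\cite{AH,Kup2}, give each $K$-set a most frequent color of its $k$-subsets. By Theorem~\ref{thm:degree}, the graph $\KG_{n,K}$ has a subgraph $\mathcal G$, monochromatic in some color $i$, with minimum degree at least
$$e^{-o(n)}\binom{s-K}{K}\geq\binom{s-2K}{K}\geq\frac{(s-3K)^K}{K!}.$$
The first inequality holds because the ratio of the two binomial coefficients is at least $(1+\eta)^K$.

Let $\Delta$ and $\prec$ refer to the original coloring. For each vertex $T$ of $\mathcal G$, take a $\prec$-median of its $k$-subsets of color $i$. Let $A$ be the $\prec$-least of these medians, and suppose that it comes from $T_0$. If $T$ is a neighbor of $T_0$ in $\mathcal G$, then at least half of its $k$-subsets of color $i$ belong to $\mathcal N=\{B:A\to B\}$. Apply Lemma~\ref{lem:shadow} to the neighborhood of $T_0$. We get
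$$\Delta\geq|\mathcal N|\geq e^{-o(k)}\frac{(s-3K)^k}{k!}\geq e^{-o(k)}\Big(1-\frac{4\eta}{\eps}\Big)^k\binom{s-k}{k}.$$
Since $\eta$ can be arbitrarily small, the theorem follows.\hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:random}.}
For the upper bound, use $n-2k-l$ stars as color classes. The remaining vertices induce $\KG_{2k+l,k}(\rho)$, whose expected degree is at most $1$. Put $h=\lceil n/\ln n\rceil$. The probability that this graph has a vertex of degree at least $h$ is at most $2^n/h!=o(1)$. So a.s. it can be colored with $h$ further colors.

For the lower bound, note that a set of $v$ vertices spanning at least $2nv/\rho$ edges of $\KG_{n,k}$ is independent in $\KG_{n,k}(\rho)$ with probability at most $e^{-2nv}$. We have $\sum_{v\geq1}2^{nv}e^{-2nv}=o(1)$. Hence a.s. no independent set of $\KG_{n,k}(\rho)$ spans a subgraph of $\KG_{n,k}$ with minimum degree at least $4n/\rho$.

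Put $m=\lfloor n-2k-l-\eps n\rfloor$. We may assume that $m\geq1$. Then $l<n-2k$, so $\rho\binom{k+l+1}{k}>1$. By Theorem~\ref{thm:small}, every $m$-coloring of $\KG_{n,k}$ has a monochromatic subgraph of minimum degree at least
$$e^{-o(k)}\binom{n-m-k}{k}\geq e^{-o(k)}\Big(1+\frac\eps2\Big)^k\binom{k+l+1}{k}\geq\frac{4n}{\rho},$$
where the last step uses $k\gg\ln n$. Therefore a.s. no $m$-coloring is proper for $\KG_{n,k}(\rho)$.\hfill$\square$

\section{The Range of Theorem~\ref{thm:random}}\label{sec:range}

The formula fails whenever $k\leq C\ln n$ for a constant $C\geq1$. To see this, take $l=\lfloor n/2\rfloor$ and $\rho=1/\binom{k+l}{k}$. Put $c=1/(10C)$ and $l'=l+\lfloor2cn\rfloor$. For large $n$,
$$\rho\binom{k+l'}{k}\leq(1+5c)^k\leq\sqrt n.$$
The probability that $\KG_{2k+l',k}(\rho)$ has a vertex of degree at least $3\sqrt n$ is thus at most $n^k(e/3)^{3\sqrt n}=o(1)$. Using $n-2k-l'$ stars, we get a.s. $\chi(\KG_{n,k}(\rho))\leq n-2k-l-cn$.

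Two questions are not settled here. The first is the true size of the error term in Theorem~\ref{thm:random}, which matters when $n-2k-l=o(n)$. The second is the corresponding formula for the random Kneser hypergraphs $\KG^r_{n,k}(\rho)$ of~\cite{AH} with $r\geq3$, for which we know no substitute for Lemmas~\ref{lem:one} and~\ref{lem:light}.

\end{document}
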